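\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\begin{document}

\title{Computing the Ramsey Number of a Graph is $\Pi_2^p$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of graph Ramsey numbers. Given graphs $H_1,H_2$ and an integer $n$ in unary, the question is whether every red-blue colouring of the edges of $K_n$ contains a red $H_1$ or a blue $H_2$. Burr proved in 1984 that this question is NP-hard. Whether it is complete for $\Pi_2^p$ is one of the open problems in the compendium of Schaefer and Umans. We show that it is, even in the diagonal case $H_1=H_2$. The problem also remains $\Pi_2^p$-complete when $H_1$ is the path on four vertices, whereas for the path on three vertices it is known to be a matching problem.
\end{abstract}

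\section{Introduction}

Ramsey numbers are among the most studied quantities in combinatorics. The Ramsey number $r(H_1,H_2)$ is the least $n$ such that every red-blue colouring of the edges of the complete graph $K_n$ contains a red copy of $H_1$ or a blue copy of $H_2$. The number $r(H)=r(H,H)$ is the Ramsey number of $H$. Even for small graphs, exact values often take very large computations; see \citet{radziszowski} for a survey.

Two difficulties meet in such a computation. To show that $r(H)>n$, one has to find a good colouring among exponentially many. One then has to confirm that it is good, which means ruling out exponentially many placements of $H$. It is natural to ask whether both difficulties are inherent.

A small example shows what good colourings can look like. Suppose that we must colour $K_{D+2}$ with no red star $K_{1,3}$ and no blue star $K_{1,D}$. Each vertex meets $D+1$ edges, of which at most $2$ are red and at most $D-1$ are blue. The good colourings are therefore those whose red edges form disjoint cycles covering all vertices. The only freedom lies in the lengths of these cycles, and we will use it to store a truth assignment.

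The complexity of Ramsey-type questions has been studied in several forms. \citet{burr84} shows that deciding $r(H_1,H_2)\le n$ is NP-hard. \citet{kolin} obtain $\Pi_2^p$-completeness for a variant in which some edges are coloured in advance.

More is known when $K_n$ is replaced by an arbitrary host graph that is part of the input. \citet{burr90} and \citet{hassan} prove coNP-completeness for various fixed pairs $H_1,H_2$. \citet{schaefer} proves $\Pi_2^p$-completeness when $H_1$ is a fixed tree with at least two edges and $H_2$ is a clique. The case of a complete host, which is the one that defines Ramsey numbers, is listed as open by \citet{compendium}. To our knowledge, Burr's NP-hardness has remained the best lower bound for it, and we know of no earlier hardness result for the diagonal case.

Our approach comes from a different area. \citet{smeulders} prove that a leader-follower game arising in kidney exchange is $\Sigma_2^p$-complete. In their reduction from an adversarial satisfiability problem, the leader expresses a truth assignment by choosing one of two cycles for each variable. They show that the leader may be assumed to play such a \emph{nice} strategy, and that the follower defeats it exactly when the assignment extends to a satisfying one. We carry this plan over to Ramsey numbers. The gadgets have to be different, since a complete graph has no structure in which to place them.

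Section~\ref{sec:problem} defines the problem. In Section~\ref{sec:result} we show that deciding $r(H)\le n$ is $\Pi_2^p$-complete, and in Section~\ref{sec:path} we show the same for $r(P_4,H)\le n$. The class $\Pi_2^p$ consists of the problems of the form ``for all \dots\ there exists \dots'' with a polynomial-time test, and $\Sigma_2^p$ consists of their complements. One consequence concerns computer searches: unless the polynomial hierarchy collapses, the statement $r(H)>n$ cannot be translated into an equivalent SAT instance or integer program in time polynomial in $n$ and the size of $H$.

\section{The problem}\label{sec:problem}

All graphs are finite, simple and undirected. A graph \emph{contains} $H$ if it has a subgraph, not necessarily induced, isomorphic to $H$. We write $P_t$ and $C_t$ for the path and the cycle on $t$ vertices, and $\sqcup$ for disjoint union. The star $K_{1,3}$ is the \emph{claw}. The \emph{red graph} of a colouring of $K_n$ consists of all $n$ vertices and the red edges.

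As in \citet{smeulders}, we speak of a \emph{leader} and a \emph{follower}.

\begin{definition}[Ramsey game]

\noindent{\bf Given:} Graphs $H_1$ and $H_2$, and an integer $n$ in unary. The leader colours each edge of $K_n$ red or blue. The follower then wins by exhibiting a red $H_1$ or a blue $H_2$.

\noindent{\bf Question:} Can the follower win against every colouring, that is, is $r(H_1,H_2)\le n$?
\end{definition}

Writing $n$ in unary amounts to including $K_n$ in the input. Colourings and copies then have polynomial size, so the problem belongs to $\Pi_2^p$. Our hardness results hold all the more if $n$ is written in binary.

The game differs from the problem of \citet{schaefer} in two ways that matter for a reduction. First, the host carries no information, so the formula must be stored in $H_1$ and $H_2$. Second, the vertices of the host are interchangeable. A truth value cannot be attached to a particular edge, and has to be read from the isomorphism type of the colouring.

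\section{The result}\label{sec:result}

We reduce from the following problem, which is $\Sigma_2^p$-complete \citep{stockmeyer,wrathall}.

\begin{definition}[Adversarial SAT]

\noindent{\bf Given:} Disjoint sets of variables $X=\{x_1,\dots,x_m\}$ and $Y$, and a formula $E$ over $X\cup Y$ in conjunctive normal form.

\noindent{\bf Question:} Is there a \emph{winning} assignment of $X$, meaning one that cannot be extended to an assignment satisfying $E$?
\end{definition}

We assume that $m\ge2$ and that clauses are non-empty sets of literals. \citet{smeulders} also bound the number of occurrences of each variable, which we do not need.

\begin{theorem}\label{thm:diagonal}
Given a graph $H$ and an integer $n$ in unary, deciding whether $r(H)\le n$ is $\Pi_2^p$-complete under polynomial-time many-one reductions. This holds even if $H$ is the disjoint union of a star and a graph of maximum degree at most $35$.
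\end{theorem}

\begin{proof}
From an instance of Adversarial SAT we construct $H$ and $n$ such that $r(H)>n$ if and only if a winning assignment exists.

\medskip\noindent\emph{The leader's cycles.}
Give the literals over $X$ the lengths
\[
\ell(\neg x_i)=2m+2i,\qquad \ell(x_i)=2m+2i+1\qquad(i=1,\dots,m).
\]
For an assignment $\alpha$ of $X$, let $Z_\alpha$ be the disjoint union of the $m$ cycles $C_{\ell(\xi)}$, where $\xi$ ranges over the literals that are true under $\alpha$. Define the pairwise disjoint \emph{groups}
\[
I_0=\{m+1,\dots,2m+1\},\qquad I_i=\{\ell(\neg x_i),\ell(x_i)\}\qquad(i=1,\dots,m),
\]
and put
\[
\sigma=2m+1+\sum_{i=1}^m(2m+2i),\qquad M=2\sigma+1 .
\]
The largest elements of the $m+1$ groups sum to $\sigma+m<M$. We call the following graphs \emph{obstructions}:
\begin{itemize}
\item the claw and the path $P_{M+1}$;
\item each cycle $C_t$ with $3\le t<M$ such that $t$ lies in no group;
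\item each graph $C_t\sqcup C_{t'}$ such that $t$ and $t'$ lie in the same group, with $t=t'$ allowed.
\end{itemize}
There are polynomially many obstructions. A graph is \emph{nice} if it has minimum degree at least $2$ and contains no obstruction.

\begin{lemma}\label{lem:nice}
Let $N$ be a positive integer with $N\equiv\sigma\pmod M$.
\begin{enumerate}
\item[(a)] Every nice graph on $N$ vertices contains $Z_\alpha$ for some assignment $\alpha$.
\item[(b)] For every assignment $\alpha$ there is a nice $2$-regular graph on $N$ vertices that contains no $Z_{\alpha'}$ with $\alpha'\ne\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A nice graph contains no claw and no $P_{M+1}$, so it is a disjoint union of cycles of length at most $M$. The cycles shorter than $M$ have their lengths in the groups, with at most one cycle per group. Their total length is less than $M$ and congruent to $\sigma$, so it equals $\sigma$. If some group were not represented, the total would be at most $\sigma+m-(2m+1)<\sigma$. Hence there is one cycle for every group, and those for $I_1,\dots,I_m$ form some $Z_\alpha$.

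(b) Suppose that $\alpha$ makes $j$ variables true. Then $Z_\alpha\sqcup C_{2m+1-j}$ has $\sigma$ vertices and one cycle for each group. Add $(N-\sigma)/M$ disjoint copies of $C_M$. \qed
\end{proof}

\noindent\emph{The follower's graph.}
A \emph{target} is an obstruction, or a graph $Z_\alpha$ for which $\alpha$ is not winning. There may be exponentially many targets. We now represent all of them by one graph $G$ of polynomial size.

A \emph{pattern} is an obstruction, or a single cycle $C_{\ell(\xi)}$ where $\xi$ is a literal over $X$. Every pattern is $3$-colourable and has maximum degree at most $3$. For each pattern $Q$ we introduce a new variable $s_Q$, its \emph{selector}, and we write $s_\xi$ for the selector of $C_{\ell(\xi)}$. Take the clauses of $E$, together with the clause $\neg\xi\vee s_\xi$ for each literal $\xi$ over $X$. Add the selectors of all obstructions, as positive literals, to every one of these clauses. Call the resulting formula $\Phi$.

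We build $G$ in three steps. The first is the usual translation of satisfiability into $3$-colourability \citep[cf.][]{gjs}. To place a \emph{link} on vertices $u$ and $v$ means to add a new triangle $u'v'z$ and the edges $uu'$ and $vv'$; the vertex $z$ is the \emph{output}. Any choice of colours from $\{1,2,3\}$ for $u$ and $v$ extends properly to the link. If $u$ and $v$ have the same colour, then $z$ must take that colour. If they have different colours, then $z$ can take any of the three.

\begin{enumerate}
\item[Step 1:] The graph $\Gamma_0$ has a triangle $p_1p_2p_3$ and, for each variable $v$ of $\Phi$, two vertices $v$ and $\neg v$ forming a triangle with $p_3$. For each clause $\{\xi_1,\dots,\xi_t\}$ of $\Phi$, let $z_1=\xi_1$, let $z_j$ be the output of a new link on $z_{j-1}$ and $\xi_j$ for $j=2,\dots,t$, and join $z_t$ to $p_2$. For each pattern $Q$, place $|V(Q)|$ links on $p_1$ and $s_Q$. Their outputs are the \emph{terminals} of $Q$.
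\item[Step 2:] Replace each vertex $v$ of $\Gamma_0$, of degree $d$ say, by vertices $v_0,\dots,v_{3d}$, where $v_i$ and $v_j$ are adjacent if $1\le|i-j|\le2$. Attach the $d$ edges of $v$ to $v_3,v_6,\dots,v_{3d}$, one each, and identify $v$ with $v_0$. This gives $\Gamma_1$.
\item[Step 3:] Replace each vertex of $\Gamma_1$ by seven pairwise non-adjacent \emph{twins}, and each edge by a complete bipartite graph $K_{7,7}$. Then, for each pattern $Q$, choose one twin of each of its terminals, and add a copy of $Q$ on the chosen vertices. This gives $G$.
\end{enumerate}

Consider proper $3$-colourings of $\Gamma_0$ in which $p_i$ has colour $i$. Reading colour $1$ as true and colour $2$ as false, the literal vertices describe an assignment. If all literals of a clause are false, then $z_t$ is forced to have colour $2$, which is not allowed. If some literal is true, then $z_t$ can be given colour $1$. So the assignments that arise are exactly those satisfying $\Phi$. If $s_Q$ is true, all terminals of $Q$ have colour $1$. If $s_Q$ is false, their colours can be chosen freely.

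In a proper $3$-colouring of $\Gamma_1$, the colours of $v_0,\dots,v_{3d}$ repeat with period three. Hence the restrictions of these colourings to the vertices $v_0$ are exactly the proper $3$-colourings of $\Gamma_0$. Every vertex of $\Gamma_1$ lies in a triangle and has degree at most $5$, and each $v_0$ has degree $2$. Therefore $G$ has maximum degree at most $35$.

Call a graph $Z$ a \emph{remainder} of $G$ if $V(G)$ has a partition $U_1,U_2,U_3$ such that $U_2$ and $U_3$ are independent, and $G[U_1]$ consists of a copy of $Z$ and isolated vertices. This is a form of the decomposition family of \citet{simonovits74}.

\begin{lemma}\label{lem:gadget}
The graph $G$ has the following properties.
\begin{enumerate}
\item[(a)] Every target is a remainder of $G$.
\item[(b)] If $V(G)$ is split into three sets, each inducing a graph of maximum degree at most $2$, then one of these induced graphs contains a target.
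\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z$ be a target. If $Z$ is an obstruction, then any assignment in which $s_Z$ is the only true selector satisfies $\Phi$. If $Z=Z_\alpha$, extend $\alpha$ to satisfy $E$, and let the true selectors be the $s_\xi$ with $\xi$ true under $\alpha$. This also satisfies $\Phi$.

Take a corresponding colouring of $\Gamma_0$ in which the terminals of each unselected pattern $Q$ are coloured according to a proper $3$-colouring of $Q$. Extend it to $\Gamma_1$, and give all twins the colour of their vertex. The only edges of $G$ with equally coloured ends are those of the selected patterns. These patterns are vertex-disjoint, lie in colour $1$, and together form $Z$.

(b) Number the sets $1,2,3$. For each vertex $v$ of $\Gamma_1$, let $\chi(v)$ be the number of a set holding at least three of its seven twins. If $uv$ is an edge of $\Gamma_1$, then no twin of $u$ lies in set $\chi(v)$, since it would have three neighbours there. Thus $\chi$ is a proper colouring. Since every vertex $u$ lies in a triangle, it also follows that all twins of $u$ lie in set $\chi(u)$.

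Renumber the sets so that $\chi(p_i)=i$. Then $\chi$ describes an assignment satisfying $\Phi$, and every selected pattern lies in set $1$. If an obstruction is selected, we are done. Otherwise the assignment satisfies $E$ and all clauses $\neg\xi\vee s_\xi$. Its restriction $\alpha$ to $X$ is then not winning, and set $1$ contains $Z_\alpha$. \qed
\end{proof}

To control arbitrary colourings we need two facts from extremal graph theory. The first is the theorem of \citet{crst} that graphs of bounded degree have linear Ramsey numbers: there is a constant $c_1$ such that every graph with $h$ vertices and maximum degree at most $35$ has Ramsey number at most $c_1h$. The second is an application of the stability method of \citet{simonovits68}, and is proved in the appendix.

\begin{lemma}\label{lem:stability}
There is a constant $c_2$ with the following property. Let $G$ be a graph with $h$ vertices and maximum degree at most $35$ that has the claw as a remainder. Let $R$ be a graph with $n\ge c_2h$ vertices and minimum degree at least $2n/3$ that does not contain $G$. Then $V(R)$ has a partition $V_1,V_2,V_3$ such that no $R[V_i]$ contains a remainder of $G$.
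\end{lemma}

\noindent\emph{The instance.}
Fix an integer $c\ge\max\{2,c_1,c_2\}$, and let $h=|V(G)|$. Let $D$ be the least odd integer with $D\ge ch$ and $D+2\equiv\sigma\pmod M$. Since $M$ is odd, $D$ exists and $D\le ch+2M$. We set
\[
H=G\sqcup K_{1,D},\qquad n=3D+4 .
\]
The construction takes polynomial time.

\medskip\noindent
$\Rightarrow$ Let $\alpha$ be winning. We use a multipartite colouring of the kind known from Ramsey numbers of large stars \citep{bfrs}. Split the vertices of $K_n$ into parts of sizes $D+2$, $D+1$ and $D+1$, and colour all edges between different parts red. In the first part, colour red the graph of Lemma~\ref{lem:nice}(b) for $\alpha$. In each other part, colour red a perfect matching, which exists because $D$ is odd. All remaining edges are blue.

Every vertex has blue degree $D-1$, so there is no blue $H$. Suppose there is a red $G$. By Lemma~\ref{lem:gadget}(b), the red graph inside some part contains a target. A matching contains no target. The red graph in the first part contains no obstruction and no $Z_{\alpha'}$ with $\alpha'\neq\alpha$, and $Z_\alpha$ is not a target. This is a contradiction. Hence there is no red $H$ either, and $r(H)>n$.

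\medskip\noindent
$\Leftarrow$ Consider a colouring of $K_n$ with no monochromatic $H$, and fix a vertex $v$. At least $(3D+3)/2\ge D+h$ edges at $v$ have the same colour, and we may assume it is red. A red $G$ avoiding $v$ could be completed to a red $H$ by a star centred at $v$. So every red $G$ uses $v$.

We claim that all blue degrees are at most $D-1$. Otherwise there is a blue $K_{1,D}$. After deleting its vertices and $v$, at least $2D+2\ge c_1h$ vertices remain, and they contain a monochromatic $G$. This copy avoids $v$, so it is blue. Together with the star it forms a blue $H$, a contradiction.

The red graph $R$ thus has minimum degree at least $n-D=2D+4>2n/3$. It contains no $G$ at all, because any vertex outside a copy of $G$ would be the centre of a disjoint red $K_{1,D}$. By Lemmas~\ref{lem:gadget}(a) and~\ref{lem:stability}, there is a partition $V_1,V_2,V_3$ such that no $R[V_i]$ contains a target.

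Let $V_1$ be a largest part, so that $|V_1|\ge D+2$. The bound on the blue degrees shows that $R[V_1]$ has minimum degree at least $|V_1|-D$. As $R[V_1]$ contains no claw, we get $|V_1|=D+2$. So $R[V_1]$ is a nice graph on $D+2\equiv\sigma\pmod M$ vertices. By Lemma~\ref{lem:nice}(a) it contains some $Z_\alpha$. This graph is not a target, and therefore $\alpha$ is winning. \qed
\end{proof}

\section{The Ramsey game with $H_1=P_4$}\label{sec:path}

We now fix $H_1$ to be a short path. Let $F$ be a graph on $n$ vertices and $\overline F$ its complement. A colouring of $K_n$ has a blue $\overline F$ exactly when $F$ contains the red graph. Hence
\begin{equation}\label{eq:universal}
r(H_1,\overline F)\le n\iff F\text{ contains every $H_1$-free graph on $n$ vertices.}
\end{equation}
For $H_1=P_3$, this asks for a matching with $\lfloor n/2\rfloor$ edges in $F$, a connection that goes back to \citet{chvatalharary}. Any $H$ with at most $n$ vertices can be padded with isolated vertices, so $r(P_3,H)\le n$ can be decided in polynomial time.

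The components of a $P_4$-free graph are triangles and stars, where single vertices and single edges count as stars. This time the leader stores an assignment in the sizes of the stars. We first describe the reduction in terms of sequences of numbers.

Take an instance of Adversarial SAT, and let $k$ be $2m+1$ plus the number of clauses. We assign position $2i$ to the literal $x_i$, position $2i+1$ to $\neg x_i$, and the positions $2m+2,\dots,k$ to the clauses. Put $\rho_j=k-j+2$ for $j=1,\dots,k$. For an assignment $\alpha$ of $X$, define
\[
\delta^\alpha_j=\begin{cases}\rho_j+1&\text{if $j$ is the position of a literal that is true under $\alpha$,}\\ \rho_j&\text{otherwise.}\end{cases}
\]
The sequences $\delta^\alpha$ are non-increasing. They play the role of the nice strategies.

We build a graph $\Lambda$ in which each vertex $v$ has a \emph{capacity} $\kappa(v)$. It consists of the following blocks, and any two vertices in different blocks are adjacent.
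\begin{itemize}
\item For $j=1,\dots,k$, the block $A_j$ is an independent set of $k$ vertices. Of these, $j-1$ have capacity $\infty$ and the others have capacity $\rho_j-1$.
\item For $i=1,\dots,m$, the block $B_i$ is an independent set of $k$ vertices. Of these, $2i-1$ have capacity $\infty$, one has capacity $\rho_{2i}$, and the others have capacity $\rho_{2i+1}$.
\item The block $S$ consists of disjoint cliques $S_1,\dots,S_k$. The clique $S_1$ is one vertex of capacity $\rho_1$. If $j$ is the position of a literal $\xi$, then $S_j$ has a vertex of capacity $\rho_j+1$ labelled $\xi$, and an unlabelled vertex of capacity $\rho_j$. If $j$ is the position of a clause, then $S_j$ has one vertex of capacity $\rho_j$ for each literal of the clause, labelled by that literal. In addition, vertices with complementary labels are adjacent.
\end{itemize}
A sequence $\delta_1\ge\dots\ge\delta_t$ of positive integers \emph{fits} if $\Lambda$ has distinct, pairwise non-adjacent vertices $v_1,\dots,v_t$ with $\kappa(v_j)\ge\delta_j$ for all $j$. Let $g=|V(\Lambda)|$, and put
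\[
s=4g^2,\qquad b=s\rho_1+\sum_{j=1}^k\rho_j+m,\qquad a=2gb+1,\qquad n=(s+k)a+b .
\]

\begin{lemma}\label{lem:fit}
The graph $\Lambda$ has the following properties.
\begin{enumerate}
\item[(a)] The sequence $\delta^\alpha$ fits if and only if $\alpha$ is not winning.
\item[(b)] Suppose that no assignment is winning. Then a sequence $\delta_1\ge\dots\ge\delta_t$ of positive integers fits if $t<k$, and also if $t=k$ and $s\delta_1+\sum_j\delta_j\le b$.
\end{enumerate}
\end{lemma}

The proof is in the appendix. From now on we replace the capacity $\infty$ by $b$. All capacities then lie between $1$ and $b$, and the lemma remains valid for sequences with $\delta_1\le b$.

Next we turn $\Lambda$ into a graph $F$ on $n$ vertices. It has the following disjoint pieces, and no edges other than those listed.
\begin{itemize}
\item A set $U$ of $s$ vertices, each adjacent to all other vertices of $F$.
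\item For each edge $e$ of $\Lambda$, a clique $W_e$ on $2b$ vertices.
\item For each vertex $v$ of $\Lambda$, a clique $W_v$ on $a+\kappa(v)-2b\deg_\Lambda(v)$ vertices. One of them, the \emph{hub} $\hat v$, is joined to all vertices of $W_e$ for every edge $e$ at $v$.
\item The set $L$ of all remaining vertices, arranged in a line. Two of them are adjacent if their positions differ by at most $(a-1)/2$.
\end{itemize}
Since $1\le\deg_\Lambda(v)<g$, each of the cliques $W_e$ and $W_v$ has between $1$ and $a$ vertices. Their number $q$ satisfies $q+1\le g^2=s/4$. It follows that
\begin{equation}\label{eq:line}
|L|\ge n-s-qa\ge ka ,
\end{equation}
so $F$ is well defined.

\begin{lemma}\label{lem:universal}
The graph $F$ contains every $P_4$-free graph on $n$ vertices if and only if no assignment is winning.
\end{lemma}

Informally, the set $U$ absorbs $s$ stars of any size, and every further star on more than $a$ vertices has to be centred at a hub. The full proof is in the appendix.

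\begin{theorem}\label{thm:path}
Given a graph $H$ and an integer $n$ in unary, deciding whether $r(P_4,H)\le n$ is $\Pi_2^p$-complete under polynomial-time many-one reductions.
\end{theorem}

\begin{proof}
The graph $F$ is constructed in polynomial time. By (\ref{eq:universal}) and Lemma~\ref{lem:universal}, we have $r(P_4,\overline F)\le n$ if and only if no assignment is winning. \qed
\end{proof}

\section{Conclusion}

The definition of a Ramsey number has one quantifier over colourings and one over copies of a graph. We have shown that neither can be removed unless the polynomial hierarchy collapses. This holds for the Ramsey number of a single sparse graph, and it holds when one of the two graphs is $P_4$.

Our results say nothing about the classical numbers $r(K_t)$. The graph in Theorem~\ref{thm:diagonal} is disconnected and has one vertex of large degree, and the proof uses both features. We leave open whether the diagonal problem stays $\Pi_2^p$-complete for connected graphs or for graphs of bounded degree, and which other fixed graphs can replace $P_4$ in Theorem~\ref{thm:path}.

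\section*{Appendix - Additional Proofs}

\subsection*{Proof of Lemma~\ref{lem:stability}}

We use three known results. The first is Szemer\'edi's regularity lemma and the second is a special case of the embedding lemma (the ``Key Lemma''); for both, and for the definition of an $\varepsilon$-regular pair, see \citet{ks}. The third is due to \citet{furedi}.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there is a $T$ such that every graph on $n\ge T$ vertices can be partitioned into an exceptional set of at most $\varepsilon n$ vertices and $t$ clusters of equal size, where $1/\varepsilon\le t\le T$ and all but at most $\varepsilon t^2$ pairs of clusters are $\varepsilon$-regular.
\item[(ii)] For every $d\in(0,1)$ there are $\varepsilon_0>0$ and $c_0\ge1$ with the following property. If four disjoint vertex sets of equal size at least $c_0h$ are pairwise $\varepsilon$-regular with density at least $d$, where $\varepsilon\le\varepsilon_0$, then their union contains every $4$-colourable graph with $h$ vertices and maximum degree at most $35$.
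\item[(iii)] A $K_4$-free graph with $n$ vertices and at least $n^2/3-\tau$ edges can be made $3$-partite by deleting at most $\tau$ edges.
\end{enumerate}

\begin{proof}
Put $\theta=10^{-5}$ and $d=\theta^2/2$, and take $\varepsilon_0$ and $c_0$ from (ii). Put $\varepsilon=\min\{\varepsilon_0,\theta^2/12\}$, take $T$ from (i), and let $c_2=\max\{1000,2Tc_0\}$. Since the claw is a remainder, $G$ has a vertex $w$, the centre of that claw, such that $G-w$ is $3$-colourable. In particular, $G$ is $4$-colourable.

\medskip\noindent\emph{The partition.}
Apply (i) to $R$. Delete all edges that meet the exceptional set, lie inside a cluster, or lie in a pair that is irregular or has density below $d$. This removes at most $(3\varepsilon+d/2)n^2\le\theta^2n^2/2$ edges. Each cluster has at least $n/(2T)\ge c_0h$ vertices. By (ii), a $K_4$ in the remaining graph would yield a copy of $G$, so this graph is $K_4$-free. As $R$ has at least $n^2/3$ edges, (iii) shows that $R$ can be made $3$-partite by deleting at most $\theta^2n^2$ edges in total.

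Let $V_1,V_2,V_3$ be a partition minimizing the number of edges of $R$ inside the parts. At least $n^2/3-\theta^2n^2$ edges join different parts. The number of pairs of vertices in different parts is
\[
\frac{n^2}{3}-\frac12\sum_{i=1}^3\Bigl(|V_i|-\frac n3\Bigr)^2 .
\]
Therefore $|V_i|\ge(1/3-2\theta)n$ for each $i$, and at most $\theta^2n^2$ of these pairs are non-edges. Call a vertex \emph{typical} if it has at most $\theta n$ non-neighbours outside its own part. All but at most $2\theta n$ vertices are typical.

\medskip\noindent\emph{Every vertex has fewer than $n/300$ neighbours in its own part.}
Suppose that $v$ has at least $n/300$. By the choice of the partition, $v$ has at least that many neighbours in each part. Let $N_i$ be the set of typical neighbours of $v$ in $V_i$. Map $w$ to $v$, and embed the three colour classes of $G-w$ into $N_1,N_2,N_3$, one vertex at a time. The current vertex has at most $35$ embedded neighbours other than $w$. Their images are typical and lie in other parts. So the relevant set $N_i$ has at least
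\[
\frac n{300}-2\theta n-35\theta n>\frac n{1000}\ge h
\]
vertices adjacent to all these images, and one of them is unused. We obtain a copy of $G$ in $R$, a contradiction.

\medskip\noindent\emph{No part contains a remainder.}
Each vertex now has more than $2n/3-n/300$ neighbours among the at most $(2/3+2\theta)n$ vertices outside its part. It therefore has fewer than $n/250$ non-neighbours there.

Suppose that $R[V_1]$, say, contains a remainder $Z$, and let $U_1,U_2,U_3$ be the corresponding partition of $V(G)$. Map the copy of $Z$ in $G[U_1]$ to the copy in $R[V_1]$. Embed the other vertices of $G$ one at a time, sending $U_i$ into $V_i$. Each of them has all its neighbours in the other two classes. So $V_i$ has at least $(1/3-2\theta)n-35n/250>h$ vertices adjacent to the images of its embedded neighbours, and one of them is unused. Again we obtain a copy of $G$, a contradiction. \qed
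\end{proof}

\subsection*{Proof of Lemma~\ref{lem:fit}}

\begin{proof}
An independent set of $\Lambda$ lies in a single block. A non-increasing sequence $\delta$ of length $k$ can be matched to $k$ given vertices exactly when it is termwise at most their capacities listed in non-increasing order. Thus $\delta$ fits in $A_j$ if and only if $\delta_j<\rho_j$. It fits in $B_i$ if and only if $\delta_{2i}\le\rho_{2i}$ and $\delta_{2i+1}\le\rho_{2i+1}$.

(a) By these criteria, $\delta^\alpha$ fits in no $A_j$ and no $B_i$. An independent set of size $k$ in $S$ has one vertex in each $S_j$, and the capacities of these vertices are non-increasing in $j$. So $\delta^\alpha$ fits if and only if some such set includes the labelled vertex at the position of each literal true under $\alpha$.

The labels of such a set are consistent. They include all literals true under $\alpha$ and a literal of every clause, so $\alpha$ extends to an assignment satisfying $E$. Conversely, given such an extension, take the vertex of $S_1$, the labelled vertex for each true literal over $X$, the unlabelled vertex for each false one, and a vertex with a true label for each clause. This set is independent, and $\delta^\alpha$ fits in it.

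(b) If $t<k$, use the $k-1$ vertices of infinite capacity in $A_k$. Let $t=k$, and suppose that $\delta$ fits in no $A_j$ and no $B_i$. Then $\delta_j\ge\rho_j$ for all $j$, and for each $i$ the inequality is strict at one of the positions $2i$ and $2i+1$. The assumed bound reads
\[
s(\delta_1-\rho_1)+\sum_{j=1}^k(\delta_j-\rho_j)\le m .
\]
Hence $\delta$ exceeds $\rho$ by exactly $1$ at exactly one position of each pair, and equals $\rho$ elsewhere. So $\delta=\delta^\alpha$ for some $\alpha$, and it fits by (a). \qed
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:universal}}

\begin{proof}
We take closed neighbourhoods in $F-U$. The construction gives the following facts.
\begin{enumerate}
\item[(F1)] The closed neighbourhood of a hub $\hat v$ has $a+\kappa(v)$ vertices. That of any other vertex has at most $a$ vertices.
\item[(F2)] If $u$ and $v$ are distinct and non-adjacent in $\Lambda$, the closed neighbourhoods of $\hat u$ and $\hat v$ are disjoint. If they are adjacent, these neighbourhoods share $2b$ vertices, so their union has at most $2a$ vertices.
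\item[(F3)] Any set of at most $a$ consecutive vertices of $L$ carries a spanning star, centred at a middle vertex. Any three consecutive vertices of $L$ form a triangle.
\end{enumerate}
Call a component of a $P_4$-free graph \emph{large} if it has more than $a$ vertices. Large components are stars.

\medskip\noindent
$\Rightarrow$ Suppose that $\alpha$ is winning. Let $R$ consist of $s$ stars on $a+\rho_1$ vertices each, and $k$ stars on $a+\delta_1^\alpha,\dots,a+\delta_k^\alpha$ vertices. It is $P_4$-free and has exactly $n$ vertices.

If $F$ contained $R$, at least $k$ of the stars would avoid $U$. Choose $k$ of them. By (F1) their centres are hubs, and by (F2) these hubs belong to pairwise non-adjacent vertices of $\Lambda$. The sizes of any $k$ stars of $R$, in non-increasing order, are termwise at least $a+\delta^\alpha_1,\dots,a+\delta^\alpha_k$. By (F1), the sequence $\delta^\alpha$ would then fit, contrary to Lemma~\ref{lem:fit}(a). So $F$ does not contain $R$.

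\medskip\noindent
$\Leftarrow$ Suppose that no assignment is winning, and let $R$ be a $P_4$-free graph on $n$ vertices. It suffices to embed some components of $R$ in $F-U$ such that the other components have a vertex cover of size at most $s$. We can then map this cover into $U$, and map all remaining vertices to the unused vertices of $F$ in any way.

\begin{enumerate}
\item[Case 1:] $R$ has $s+t$ large stars, where $t\ge1$. Since $b<a$, we have $t\le k$. Let $a+\delta_1\ge\dots\ge a+\delta_t$ be the sizes of the $t$ smallest large stars. Counting vertices gives
\[
s\delta_1+\sum_{j=1}^t\delta_j\le(k-t)a+b .
\]
The right-hand side equals $b$ if $t=k$. It is always at most $ka\le3g^2b\le sb$, so $\delta_1\le b$. By Lemma~\ref{lem:fit}(b) the sequence fits, and by (F1) and (F2) these $t$ stars can be embedded disjointly around hubs.

The components that are not large have at most $n-(s+1)a\le ka$ vertices in total. By (\ref{eq:line}) and (F3), they can be placed one after another along $L$. The remaining $s$ stars are covered by their centres.

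\item[Case 2:] $R$ has at most $s$ large stars. Regard the $q$ cliques and the line $L$ as $q+1\le s/4$ containers, where $L$ is filled from left to right. Take the components with between $2$ and $a$ vertices in order of non-decreasing size, and put each into a container with enough unused vertices. By (F3), this always gives a valid embedding of the component. If all of them are placed, the centres of the large stars form the required cover.

Otherwise, stop at the first component that cannot be placed, and let it have $z$ vertices. Each container has at most $z-1$ unused vertices. Since $R$ and $F$ both have $n$ vertices, the number of unplaced vertices of $R$ is at most
\[
s+\frac s4(z-1)=\frac{s(z+3)}4 .
\]
If $z\le3$, this is at most $3s/2$. Every star and every triangle has a vertex cover with at most two thirds of its vertices, so the unplaced components have a cover of size at most $s$. If $z\ge4$, every unplaced component with an edge is a star on at least $z$ vertices. There are at most $s(z+3)/(4z)\le s$ of these, and their centres form the cover. \qed
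\end{enumerate}
\end{proof}

\end{document}
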